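# The sharp-interface limit of the Cahn–Hilliard–Navier–Stokes model with moving contact lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Qian–Wang–Sheng phase-field model converges to the two-phase Navier–Stokes equations with surface tension, Navier slip and Young's contact angle, and we determine the admissible mobilities. Let $\varepsilon$ be the interface width and $m$ the mobility. As long as the limit problem has a regular solution with nonconstant interfacial area and energy, the velocity, phase and energy converge if and only if $\varepsilon^3\ll m\ll1$. The convergence is algebraic and uniform in the wall relaxation time. In two dimensions we allow the weak singularities expected at a moving contact point. Without any regularity assumption, we obtain convergence to a dissipative solution on arbitrary time intervals.

## 1. Introduction

Let $\Omega=\mathbb T^{d-1}\times(0,1)$ with $d=2,3$, and write $y=x_d$ and $\Gamma=\partial\Omega$. The field $N=(2y-1)e_d$ is the outer normal on $\Gamma$. The subscript $\tau$ denotes components parallel to $\Gamma$. Put
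$$q(s)=1-s^2,\qquad \psi(s)=s-s^3/3,\qquad \sigma=4/3 .$$
The moving contact line model of Qian, Wang and Sheng [2], with double-well potential $q^2/2$, is
$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v-\nu\Delta v+\nabla p=\mu\nabla\phi+f,\qquad \operatorname{div}v=0,\\
&\partial_t\phi+v\cdot\nabla\phi=m\Delta\mu,\qquad \mu=-\varepsilon\Delta\phi+\varepsilon^{-1}(qq')(\phi).
\end{aligned}\tag{1}
$$
On $\Gamma$, with $L=\varepsilon\partial_N\phi+\gamma'(\phi)$, one imposes
$$v\cdot N=\partial_N\mu=0,\qquad \beta v_\tau+\nu\partial_Nv_\tau=L\nabla_\tau\phi,\qquad \alpha(\partial_t\phi+v\cdot\nabla_\tau\phi)=-L.\tag{2}$$
We fix $\nu>0$, $\beta\ge0$, a bounded force $f$ and an angle $\theta\in(0,\pi)$. The mobility $m>0$ and the relaxation time $\alpha\ge0$ may depend on $\varepsilon$. The wall energy $\gamma\in C^1(\mathbb R)$ satisfies
$$\gamma(\pm1)=\mp\tfrac\sigma2\cos\theta,\qquad |\gamma'|\le\kappa|q|\quad\text{for some }\kappa<1 .$$
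In particular $|\cos\theta|\le\kappa$. This covers the usual cubic energy $-\cos\theta\,\psi$ for every $\theta$, and the usual sine energy when $|\cos\theta|<3/\pi$.

Guo, Wang, Xu and Zhang [1] recently proved that a numerical scheme converges to the no-slip version of this model at fixed $\varepsilon$. Computations use values of $\varepsilon$ far above the physical width. Their relevance therefore rests on a further question: does the model approximate a sharp moving contact line, and for which mobilities?

**Previous results.** Write $m=\varepsilon^k$.

- Formal expansions and computations support various choices $1\le k\le2$ [6, 8, 9, 10]. For (1)–(2), Xu, Di and Yu [3] derived sharp-interface limits formally.
- For vanishing Cahn–Hilliard mobility, the best rigorous result I know is due to Abels and Lengeler [4]. Without wall energy, they prove convergence to varifold solutions for $k<1$, with no rate. For $k>3$ they give a radial counterexample driven by inflow. The range $1\le k\le3$ is left open.
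- Abels and Marquardt [7] obtain rates for the planar Stokes/Cahn–Hilliard system with constant mobility, which has a different limit.
- For the Allen–Cahn analogue without boundary contact, Abels, Fischer and Moser [5] prove convergence with rates for $0<k<2$. They identify interface stretching as the main obstacle.
- For the sharp two-phase problem with contact points, Hensel and Marveggio [15] prove weak–strong uniqueness at $\theta=\pi/2$.

**New results.** We prove quantitative convergence for all $0<k<3$, with contact lines at a general angle (Theorem 1). We show that this range is exact, including failure at $k=3$ (Theorem 2). We also prove a convergence theorem that needs no regular limit solution (Theorem 3). To my knowledge, this is the first rigorous sharp-interface limit of (1)–(2), and Theorems 1 and 2 are new even without boundary contact.

We use the relative energy method of [11, 12], the boundary calibration of [13], and a slicing argument from [11, 14]. There are two new ingredients. Proposition 6 bounds the error in the capillary stress *linearly* in the relative energy, at the cost of $\varepsilon^{3/2}\|\nabla\mu\|_2$. Lemma 8 is a Hardy inequality at a contact point, valid after the reference solution has been shifted. The use of shifts follows the relative entropy theory of shocks [20].

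## 2. Statements

Let $V=\{w\in H^1(\Omega)^d:\operatorname{div}w=0,\ w\cdot N|_\Gamma=0\}$ and $(\nabla w)_{ij}=\partial_jw_i$. Unmarked spatial integrals are over $\Omega$. Define
$$e=\frac\varepsilon2|\nabla\phi|^2+\frac{q(\phi)^2}{2\varepsilon},\qquad F_\varepsilon=\int e+\int_\Gamma\gamma(\phi),$$
$$\mathcal D(v,w)=\nu\int\nabla v:\nabla w+\beta\int_\Gamma v\cdot w,\qquad
\mathcal C_\varepsilon(w)=\int\varepsilon\nabla\phi\otimes\nabla\phi:\nabla w-\int_\Gamma\gamma(\phi)\operatorname{div}_\tau w .$$

### Diffuse solutions

A *weak solution* consists of $v\in L^\infty L^2\cap L^2V$, $\phi\in L^\infty H^1\cap C([0,T];L^2)$ and $\mu\in L^2H^1$, where $\mu$ is given by (1) in the sense of distributions. For all Lipschitz $w\in V$ and all $g\in H^1$ we require, in time-integrated form starting from $t=0$,
$$\frac d{dt}\int v\cdot w=\int(v\otimes v:\nabla w+f\cdot w)-\mathcal D(v,w)+\mathcal C_\varepsilon(w),\tag{3}$$
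$$\frac d{dt}\int\phi g=\int(\phi v-m\nabla\mu)\cdot\nabla g,\tag{4}$$
$$\Big[\tfrac12\|v\|_2^2+F_\varepsilon\Big]_0^t+\int_0^t\big(\mathcal D(v,v)+m\|\nabla\mu\|_2^2\big)\le\int_0^t\!\!\int f\cdot v\quad\text{for a.e. }t.\tag{5}$$
Time-dependent test functions are admitted by mollification in time. Integration by parts shows that classical solutions of (1)–(2) satisfy (3)–(5) for every $\alpha\ge0$. We take such solutions as given; see [18] for the existence theory of this type of model.

### Sharp solutions

We describe the interface by a function $S$, and set
$$\Sigma(t)=\{S(t,\cdot)=0\},\quad \chi=\operatorname{sgn}S,\quad n=\frac{\nabla S}{|\nabla S|},\quad F_0=\sigma|\Sigma|+\int_\Gamma\gamma(\chi).$$
The velocity is $u$, and $D_t=\partial_t+u\cdot\nabla$. We consider two cases.

- In the *smooth case*, $d=2,3$ and $r\equiv1$.
- In the *singular case*, $d=2$, $r=\min\{1,\operatorname{dist}(x,\Sigma(t)\cap\Gamma)\}$, and $f$ is uniformly Lipschitz in $x$.

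We call $(u,S)$ a *regular solution* if the following hold with constants $c,C>0$.

**(R1)** $u$ and $S$ are Lipschitz on $[0,T]\times\overline\Omega$, and $u(t)\in V$. On $\{r>0\}$ their weak derivatives satisfy
$$r|\nabla^2u|+|D_t\nabla S|+r^{1/8}\big(|\nabla^2S|+|D_t\nabla^2S|\big)+r^{9/8}|\nabla^3S|\le C .$$

**(R2)** $|S|\ge c\operatorname{dist}(x,\Sigma(t))$ and $|S|+|\nabla S|\ge c$.

**(R3)** $\Sigma$ is transported by $u$, so $D_tS=0$ on $\Sigma$. Young's law $n\cdot N=\cos\theta$ holds on $\Gamma\cap\{|S|<c\}$.

**(R4)** For a.e. $t$ and all $w\in V$,
$$\int(D_tu-f)\cdot w+\mathcal D(u,w)=-\sigma\int_\Sigma(\operatorname{div}n)\,n\cdot w .$$

Imposing Young's law on nearby level sets is only a normalization. Suppose a smooth $S_0$ satisfies it on $\Sigma\cap\{y=0\}$. Near that set, take $S=S_0(1+yg)$ with the smooth function $g=-(\partial_yS_0+\cot\theta\,|\nabla_\tau S_0|)/S_0|_{y=0}$.

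The singular case matters because Navier slip is known to leave a weak singularity at a moving contact line [16]. One expects a bounded, direction-dependent velocity gradient and logarithmic curvature. Condition (R1) allows both. For example, the interface $x_1=c(t)+y\cot\theta+A(t)y^2\log y$ is described near the contact point by
$$S=h-A(t)\,y^2\log y\;\eta(h/y),\qquad h=x_1-c(t)-y\cot\theta,$$
where $\eta$ is a cutoff equal to $1$ near $0$.

### Results

Set
$$\operatorname{Err}(t)=\|v-u\|_2+\|\phi-\chi\|_1+|F_\varepsilon-F_0|,\qquad
\delta=\operatorname{Err}(0)+\varepsilon+m+\frac{\varepsilon^3}m .$$
The standard initial data, $v=u$ and $\phi=\tanh(S/(\varepsilon|\nabla S|))$ near $\Sigma$, have $\operatorname{Err}(0)=O(\varepsilon)$.

**Theorem 1 (convergence).** Let $(u,S)$ be a regular solution on $[0,T]$. There are $C,c_0,\delta_0>0$, independent of $\varepsilon,m,\alpha$, such that every weak solution with $\delta\le\delta_0$ satisfies, for a.e. $t\in[0,T]$:

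(a) $\operatorname{Err}(t)\le C\delta^{1/2}$ in the smooth case;

(b) $\operatorname{Err}(t)\le C\delta^{c_0}$ in the singular case.

In particular, at fixed slip length this limit does not depend on how $\alpha$ is scaled.

**Theorem 2 (the exact range).** Let $(u,S)$ be a regular solution for which neither $|\Sigma(t)|$ nor $F_0(t)$ is constant. Take a sequence of weak solutions with $\varepsilon\to0$ and $\operatorname{Err}(0)\to0$. Then
$$\operatorname*{ess\,sup}_{[0,T]}\operatorname{Err}\to0\quad\Longleftrightarrow\quad m\to0\ \text{ and }\ m/\varepsilon^3\to\infty .$$

For $\chi\in BV(\Omega;\{\pm1\})$, let $\Sigma$ be the reduced boundary of $\{\chi=1\}$ in $\Omega$, with inner normal $n$. Define $F_0$ as above, and
$$\mathcal C_0(w)=\sigma\int_\Sigma n\otimes n:\nabla w-\int_\Gamma\gamma(\chi)\operatorname{div}_\tau w .$$
This is the weak form of surface tension together with Young's law.

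**Theorem 3 (no regularity assumed).** Let $d=2,3$ and $T<\infty$. Take weak solutions with bounded initial energy and $\varepsilon+m+\varepsilon^3/m\to0$. Along a subsequence, $(v,\phi)\to(u,\chi)$ in $L^2((0,T)\times\Omega)$, where $\chi\in L^\infty BV(\Omega;\{\pm1\})$ and $\partial_t\chi+u\cdot\nabla\chi=0$. Moreover $F_\varepsilon\overset*\rightharpoonup F_0+\Lambda$ in $L^\infty(0,T)$ with $\Lambda\ge0$, and
$$\limsup\Big|\int_0^T\big(\mathcal C_\varepsilon(w)-\mathcal C_0(w)\big)dt\Big|\le C_\kappa\int_0^T\Lambda\,\|\nabla w\|_\infty\,dt\tag{6}$$
for all smooth $w$ with $w(t)\in V$.

Thus the limit is a dissipative solution. It satisfies the energy inequality with interfacial energy $F_0+\Lambda$, and the sharp momentum equation up to a stress controlled by the energy defect $\Lambda$.

**Scope.** Densities and viscosities are equal and the walls are flat, as in [1]. The rates are not claimed to be optimal. Theorems 1 and 2 assume a regular solution. Local existence is classical for interfaces away from walls [19]. I do not prove existence with contact at a general angle, and know of no such two-phase result; see [17] for recent progress on Stokes flow in a wedge.

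## 3. Coercivity

We write $q,\psi$ for $q(\phi),\psi(\phi)$, and $\hat\phi$ for the truncation of $\phi$ to $[-1,1]$. Constants $C_\kappa$ depend only on $\kappa$. Other constants, including those in $\lesssim$, may depend on the fixed data and the energy bound. Throughout, $\varepsilon$ is small.

We have $|\nabla\psi|\le e$, $|\gamma(\phi)|\lesssim1+q^2$ and $\int_\Gamma\gamma=\int\operatorname{div}(\gamma(\phi)N)$. Hence $F_\varepsilon\ge\frac{1-\kappa}2\int e-C$. By (5), therefore,
$$\|v\|_2+\int e+\|\phi\|_4\lesssim1,\qquad \|q\|_2\lesssim\sqrt\varepsilon .$$
We also use
$$|\phi-\hat\phi|\le\min\{|q|,|q|^{1/2}\},\qquad \psi-\tfrac23\phi=\tfrac13\phi q .\tag{7}$$

Call a vector field $\xi$ *admissible* if $|\xi|\le1$, $\xi\cdot N=\cos\theta$ on $\Gamma$, and $\sup_y\|\nabla\xi(\cdot,y)\|_{L^4}<\infty$. Such a field is Hölder continuous. One example is $\xi_0=\cos\theta\,N$. Put
$$b=\varepsilon\nabla\phi-q\xi,\qquad e_\xi=e-\xi\cdot\nabla\psi=\frac{|b|^2+(1-|\xi|^2)q^2}{2\varepsilon}.$$
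Then $(1-|\xi|^2)e\lesssim e_\xi\le2e$. With $\tilde\gamma=\gamma+\cos\theta\,\psi$, define
$$H=F_\varepsilon+\int\psi\operatorname{div}\xi=\int e_\xi+\int_\Gamma\tilde\gamma(\phi).$$
Since $\tilde\gamma(\pm1)=0$ and $|\tilde\gamma'|\le2|q|$, we have $|\tilde\gamma|\lesssim q^2$.

Let $d_\Gamma=\operatorname{dist}(\cdot,\Gamma)$ and $\omega=\exp(-d_\Gamma/(k_0\varepsilon))$, where $k_0=k_0(\kappa)\ge2$ is large. Set
$$E=\int e_\xi+\int\omega e+\int_{\{|\phi|>1\}}e .$$

**Lemma 4.** For admissible $\xi$ the following hold.

(a) $E\le C_\kappa H+C\sqrt\varepsilon$ and $\int_\Gamma|\tilde\gamma(\phi)|\le C_\kappa E$. If $\xi$ is Lipschitz, $\sqrt\varepsilon$ may be replaced by $\varepsilon$.

(b) $\int_{\{d_\Gamma<s\}}e\le C_\kappa E+Cs$ for $s\ge\varepsilon$.

(c) $\int(1+|\phi|)|q|\lesssim\varepsilon+\sqrt{\varepsilon E}$.

*Proof.* Let $0\le\eta(y)\le1$. Horizontal integration by parts and $|\psi|\lesssim1+|q|^{3/2}$ give
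$$\Big|\int\eta\,\xi_\tau\cdot\nabla\psi\Big|\lesssim\int\eta\,(1+|\nabla\xi|^4+q^2)\lesssim\int_0^1\eta\,dy+\varepsilon.\tag{8}$$
Write $\int_\Gamma\tilde\gamma=\int\operatorname{div}(\omega\tilde\gamma(\phi)N)$. This yields
$$H=\int(1-\omega)e_\xi+\int\omega\,(e+\gamma'N\cdot\nabla\phi)-\int\omega\,(\xi-\xi_0)\cdot\nabla\psi+\int\tilde\gamma\operatorname{div}(\omega N).$$
The second integral is at least $(1-\kappa)\int\omega e$. The last is bounded by an absolute constant times $(k_0^{-1}+\varepsilon)\int\omega e$.

In the third integral, the horizontal part is $O(\varepsilon)$ by (8). The vertical component of $\xi-\xi_0$ has size at most $(1-\kappa)/4$ in a fixed neighborhood of $\Gamma$, and $\omega\lesssim\varepsilon$ outside it. Taking $k_0$ large gives
$$\int e_\xi+\int\omega e\le C_\kappa H+C\varepsilon .$$
The same divergence formula, applied to $|\tilde\gamma|$, gives the boundary bound in (a).

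Next let $\psi_1=\psi(\phi)-\psi(\hat\phi)$, so that $|\psi_1|\lesssim\min\{q^2,|q|^{3/2}\}$. Then
$$\int_{\{|\phi|>1\}}e=\int_{\{|\phi|>1\}}e_\xi+\int\xi_0\cdot\nabla\psi_1-\int\psi_1\operatorname{div}(\xi-\xi_0).$$
The middle term is at most $\kappa$ times the left side. The last term is $O(\varepsilon^{3/4})$, and $O(\varepsilon)$ if $\xi$ is Lipschitz. This proves (a).

For (b) we may assume that $s$ is small. Integrate $e=e_\xi+\xi\cdot\nabla\psi$ against a cutoff of the strip. Use (8) and the bound $|\xi_d|\le(1+\kappa)/2$ near $\Gamma$.

For (c), on $\{|\phi|<1\}$ we have
$$q=\varepsilon\,\xi\cdot\nabla\hat\phi-\xi\cdot b+(1-|\xi|^2)q.\tag{9}$$
The first term integrates to $O(\varepsilon)$ by parts. The others integrate to $O(\sqrt{\varepsilon E})$ by Cauchy–Schwarz, as does $|q|1_{\{|\phi|>1\}}$. Finally, $|\phi q|\lesssim|q|+q^2$. ∎

## 4. The capillary stress

For any matrix $A$, direct expansion gives
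$$
\varepsilon A:\nabla\phi\otimes\nabla\phi-\big[(A+A^T)\xi-(\xi\cdot A\xi)\xi\big]\cdot\nabla\psi
=(\xi\cdot A\xi)\frac{q\,\xi\cdot b}\varepsilon+O(|A|e_\xi).\tag{10}
$$
The first term on the right measures the stretching of the transition profile. Cauchy–Schwarz bounds its integral only by $\sqrt E$, which is not enough for Gronwall's inequality.

We shall control it by testing the equation for $\mu$. If $\phi=\tanh z$, the natural test function is $z\operatorname{sech}^2z$. This is not a Lipschitz function of $\phi$, so we construct a nonlocal substitute.

Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta=1$ on $[1,\infty)$. Put
$$G_*(z)=z\tanh z-\log(2\cosh z),\qquad Mk(x)=\int_{\mathbb R}e^{-|t|}|k(x-t)|\,dt .$$
The function $G_*$ and its derivatives are $O((1+|z|)e^{-2|z|})$. Also $G_*'=z\operatorname{sech}^2z$, and
$$G_*''=q'(\tanh z)\,G_*'+q(\tanh z).\tag{11}$$

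**Lemma 5.** Let $p:\mathbb R\to[-1,1]$ be locally absolutely continuous. Put $k=p'-q(p)$, $z=\operatorname{artanh}p$, and
$$G(x)=\int_{\mathbb R}\vartheta'(z(s))\,G_*\big(z(s)+x-s\big)\,ds ,$$
where the integrand is zero if $|z(s)|\ge1$. Then, with absolute constants,
$$|G|+|G'|\lesssim\min\{1,M(q(p))\},\qquad |G''-q'(p)G'-q(p)|\lesssim Mk .$$

*Proof.* The first bound holds because $q(p)\gtrsim1$ wherever $\vartheta'(z)\neq0$.

The flow of $q$ is $\Phi_t(l)=(l+\tanh t)/(1+l\tanh t)$. It satisfies
$$\Phi_t'(l)=(\cosh t+l\sinh t)^{-2}\lesssim e^{-2|t|}\quad\text{if }\ l\operatorname{sgn}t\ge-0.9 .\tag{12}$$
Fix $x$, and put $\bar p(s)=\Phi_{x-s}(p(s))=\tanh(z(s)+x-s)$. Then
$$\bar p(x)=p(x),\qquad \bar p'(s)=\Phi'_{x-s}(p(s))\,k(s).$$
By (11), the value of $G''-q'(p)G'$ at $x$ is
$$\int_{\mathbb R}\vartheta'(z)\,q(\bar p)\,ds-2\int_{\mathbb R}\vartheta'(z)\,\big(\bar p(s)-p(x)\big)\,G_*'(z+x-s)\,ds .\tag{13}$$

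We claim that $|\bar p(s)-p(x)|\lesssim\big|\int_s^x|k|\big|$ whenever $|z(s)|\le1$. This is trivial if the integral has size at least $0.1$. Otherwise, $p'\ge k$ and $\tanh1<0.8$ show that the condition in (12) holds at every point between $s$ and $x$. Integrating $\bar p'$ proves the claim. By Fubini's theorem, the second integral in (13) is $O(Mk(x))$.

For the first integral, consider the function
$$s\mapsto q(\bar p(s))\big(\vartheta(z(s))-1_{\{s>x\}}\big).$$
It tends to zero at $\pm\infty$ and jumps by $-q(p(x))$ at $s=x$. Elsewhere its derivative is
$$\vartheta'(z)\,q(\bar p)\Big(1+\frac k{q(p)}\Big)+q'(\bar p)\,\Phi'_{x-s}(p)\,k\,\big(\vartheta(z)-1_{\{s>x\}}\big).$$
Estimate (12) applies wherever the last factor is nonzero. So this derivative equals $\vartheta'(z)q(\bar p)+O(e^{-2|x-s|}|k|)$. Integrating shows that the first integral in (13) is $q(p(x))+O(Mk(x))$. ∎

**Proposition 6.** Suppose $\phi\in H^1$ and $\mu=-\varepsilon\Delta\phi+\varepsilon^{-1}qq'\in H^1$. Let $\xi$ be admissible, let $A$ be continuous in $\Omega$ with $|A|\le1$, and let $\varepsilon\le\ell\le1/8$. Denote by $o(x)$ the oscillation of $(A,\xi)$ on $\Omega\cap B(x,2\ell)$. Then the integral of the left side of (10) is bounded in absolute value by
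$$C_\kappa\Big[E+\int\Big(o^2+\frac{\varepsilon^2}{\ell^2}\Big)e+\varepsilon^{3/2}\|\nabla\mu\|_2\Big(\int e\Big)^{1/2}\Big].$$

*Proof.* All constants in this proof depend only on $\kappa$. Extend $\phi$ and $\omega$ by even reflection to $\mathbb T^{d-1}\times(\mathbb R/2\mathbb Z)$.

*Step 1: a constant direction.* Let $n$ be a fixed unit vector. Put $b_n=\varepsilon\nabla\phi-qn$ and
$$M_nk(x)=\int_{\mathbb R} e^{-|t|}|k(x-\varepsilon tn)|\,dt,\qquad \Theta_n=M_nb_n+|q|1_{\{|\phi|>1\}}.$$
Apply Lemma 5 to $p(s)=\hat\phi(x+\varepsilon sn)$ on almost every line parallel to $n$. Here $k=n\cdot b_n1_{\{|\phi|<1\}}$. We obtain functions $G$ and $g=\varepsilon\partial_nG$.

Both have the form $\int \mathcal K(t,\phi(x-\varepsilon tn))\,dt$, where $\mathcal K$ is smooth and $|\mathcal K|+|\partial_\phi \mathcal K|\lesssim e^{-|t|}$. Hence they belong to $H^1\cap L^\infty$. In directions orthogonal to $n$, the vectors $\varepsilon\nabla\phi$ and $b_n$ agree. So the corresponding components of $\varepsilon\nabla G$ and $\varepsilon\nabla g$ are $O(M_nb_n)$. Together with Lemma 5 and (7), this gives
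$$|G|+|g|\lesssim M_nq,\qquad|\varepsilon\nabla g-(q'g+q)n|\lesssim\Theta_n,\qquad|\varepsilon\nabla G-q'Gn|\lesssim M_nq+\Theta_n .$$

The equation for $\mu$ reads $\mu=-\operatorname{div}b_n-\varepsilon^{-1}q'\,n\cdot b_n$. Thus
$$\varepsilon\int\mu\zeta=\int b_n\cdot(\varepsilon\nabla\zeta-q'\zeta n)\tag{14}$$
for $\zeta\in H^1\cap L^\infty$ compactly supported in $\Omega$.

Let $B$ be a ball and $\eta\in C_c^2(B\cap\Omega)$. Assume $|\eta|\le1$ and $\lambda:=\varepsilon|\nabla\eta|+\varepsilon^2|\nabla^2\eta|\lesssim1$. Taking $\zeta=\eta g$ in (14) gives
$$\frac1\varepsilon\int\eta\,q\,n\cdot b_n=\int\mu\eta g+O\Big(\frac1\varepsilon\int_{B\cap\Omega}|b_n|\,(\Theta_n+\lambda M_nq)\Big).$$
Moreover,
$$\int\mu\eta g=-\varepsilon\int\eta G\,\partial_n\mu-\varepsilon\int\mu G\,\partial_n\eta .$$
By (14) with $\zeta=G\partial_n\eta$, the last term obeys the same error bound. Consequently
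$$\Big|\frac1\varepsilon\int\eta\,q\,n\cdot b_n\Big|\lesssim\frac1\varepsilon\int_{B\cap\Omega}\big(|b_n|^2+\Theta_n^2+\lambda^2(M_nq)^2\big)+\varepsilon\int_{B\cap\Omega}|\nabla\mu|\,M_nq .\tag{15}$$

*Step 2: localization.* Cover $\overline\Omega$ by balls $B_j=B(x_j,\ell)$, $x_j\in\Omega$, of bounded overlap. Multiply a subordinate partition of unity by a cutoff that vanishes for $d_\Gamma<\varepsilon$ and equals $1$ for $d_\Gamma>2\varepsilon$. The resulting functions $\eta_j$ have
$$\lambda\lesssim\varepsilon/\ell+1_{\{d_\Gamma\le2\varepsilon\}}.$$
The part of (10) removed by the cutoff contributes $O(\int\omega e)$.

Choose unit vectors $n_j$ with $\xi(x_j)=|\xi(x_j)|n_j$. On $2B_j\cap\Omega$,
$$|\xi-n_j|\lesssim o+1-|\xi|,\qquad 2(1-n_j\cdot\xi)=|\xi-n_j|^2+1-|\xi|^2 .$$
Since $b_{n_j}=b+q(\xi-n_j)$, it follows that on this set
$$|b_{n_j}|^2+\big|(\xi\cdot A\xi)\,q\,\xi\cdot b-(\xi\cdot A\xi)(x_j)\,q\,n_j\cdot b_{n_j}\big|\lesssim\varepsilon\,(e_\xi+o^2e).\tag{16}$$
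It remains to sum (15) over $j$.

*Step 3: summation.* By Jensen's inequality,
$$(M_{n_j}k)^2(x)\le2\int_{\mathbb R} e^{-|t|}|k(x')|^2\,dt,\qquad x'=x-\varepsilon tn_j .$$
For fixed $t$, the balls $B_j-\varepsilon tn_j$ overlap at most $C(1+|t|)^d$ times. Also $|b_{n_j}|^2+q^2\lesssim\varepsilon e$ everywhere. In particular,
$$\sum_j\int_{B_j}(M_{n_j}q)^2\lesssim\varepsilon\int e .$$
This bounds the term containing $\nabla\mu$, and the contribution of $\varepsilon/\ell$ to $\lambda$. For the remaining averages, split the pairs $(x,t)$ into three classes.

- Pairs with $\varepsilon|t|>\ell$ contribute $O(\varepsilon^2\ell^{-2}\int e)$, by exponential decay.
- If $x'\notin\Omega$ or $d_\Gamma(x)\le2\varepsilon$, then $d_\Gamma(x')\le\varepsilon(2+|t|)$. Hence $1\lesssim e^{|t|/2}\omega(x')$, and these pairs contribute $O(\int\omega e)$.
- For all other pairs, $x'\in2B_j\cap\Omega$ and (16) applies.

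Adding these contributions proves the proposition. ∎

## 5. The relative energy inequality

Let $(u,S)$ be a regular solution. Choose a smooth $\zeta:\mathbb R\to[0,1]$, supported in $(-c/2,c/2)$, with $1-\zeta(s)$ comparable to $\min\{s^2,1\}$. Define
$$\xi=\zeta(S)\,n+(1-\zeta(S))\,\xi_0,\qquad K=\tfrac23\operatorname{div}\xi .$$
The field $\xi$ is admissible. The function $D_tS$ is Lipschitz in $x$ and vanishes on $\Sigma$, so $|D_tS|\lesssim|S|$. Hence
$$1-|\xi|^2\simeq S^2,\quad\big|D_t|\xi|^2\big|\lesssim S^2,\quad|K|+|D_tK|\lesssim r^{-1/8},\quad|\nabla K|\lesssim r^{-9/8}.\tag{17}$$
By the divergence theorem, $F_0=-\int\chi K$, and the right side of (R4) equals $\int\chi\,w\cdot\nabla K$.

In the smooth case, put $K_*=K$ and $\delta'=\delta$.

In the singular case, put $\delta'=\delta^{1/20}$ and $K_*=\vartheta(\delta^{-1/4}r-2)K$, which is Lipschitz. The contact points move with $u$, so $|D_tr|\lesssim r$. Integrating (17) gives
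$$\|K-K_*\|_2+\|D_t(K-K_*)\|_2+\|\nabla(K-K_*)\|_{3/2}+m\|\nabla K_*\|_2^2\lesssim\delta' .\tag{18}$$
In this case we repeatedly use Hölder's inequality with exponents $(3/2,4,12)$, together with $r^{-9/8}\in L^{3/2}$ and $H^1\subset L^{12}$.

Let $w=v-u$, and define
$$\mathcal E=\tfrac12\|w\|_2^2+F_\varepsilon+\int\phi K_*+\int(\chi-\phi)S,\qquad
P=\|w\|_2^2+E+\int|\chi-\hat\phi|\,|S|,$$
$$X=\int\min\{1,S^2/r^2\}\,e,\qquad Y(g)=\int|\chi-\hat\phi|\,|g|\,r^{-9/8}.$$
Note that
$$\mathcal E=\tfrac12\|w\|_2^2+F_\varepsilon-F_0+\int(\phi-\chi)(K_*-S)+O(\delta').\tag{19}$$

**Lemma 7.** We have $P\le C\mathcal E+C'\delta'$. For a.e. $t$, $\mathcal E(t)\le\mathcal E(0)+\int_0^tI$, where
$$I\le-\frac\nu2\|\nabla w\|_2^2-\frac m2\|\nabla\mu\|_2^2+C\big(P+\delta'+X+Y(w)\big).\tag{20}$$

*Proof.* Replacing $\phi K_*$ by $\psi\operatorname{div}\xi$, and $\phi S$ by $\hat\phi S$, turns $\mathcal E$ into $\frac12\|w\|_2^2+H+\int|\chi-\hat\phi||S|$. In the smooth case the error is $O(\varepsilon+\sqrt{\varepsilon E})$, by (7) and Lemma 4(c). In the singular case it is $O(\delta')$, by (18) and $\|\phi q\|_{4/3}\lesssim\sqrt\varepsilon$. Lemma 4(a) now gives the first claim.

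Test (3) with $u$, (R4) with $w$, and (4) with $K_*-S$, and combine these with (5). Since $\int\chi\,w\cdot\nabla S=\int w\cdot\nabla|S|=0$, we obtain the integral inequality with
$$
\begin{aligned}
I={}&-\mathcal D(w,w)-m\|\nabla\mu\|_2^2-\int w\cdot(\nabla u)w-m\int\nabla\mu\cdot\nabla(K_*-S)\\
&+\int(\phi\nabla K_*-\chi\nabla K)\cdot w+\int(\chi-\phi)(D_tS+w\cdot\nabla S)\\
&+\int\phi\,D_tK_*-\mathcal C_\varepsilon(u).
\end{aligned}
$$
The last two terms of the first line are at most $\frac m4\|\nabla\mu\|_2^2+C(P+\delta')$. By (7), (17), (18) and Lemma 4(c), the second line is at most $\frac\nu2\|\nabla w\|_2^2+C(P+\delta'+Y(w))$.

In the third line, replace $\phi D_tK_*$ by $\psi D_t\operatorname{div}\xi$. As above, this costs $O(P+\delta')$. Put $Z=D_t\xi-(\nabla u)\xi$. Since $\operatorname{div}u=0$,
$$\operatorname{div}Z=D_t\operatorname{div}\xi,\qquad Z\cdot N=\cos\theta\operatorname{div}_\tau u\ \text{ on }\Gamma .$$
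The field $Z$ is bounded, so the contact points contribute nothing when we integrate by parts. We get
$$\int\psi\,D_t\operatorname{div}\xi-\mathcal C_\varepsilon(u)=-\mathcal S-\int R\cdot\nabla\psi+\int_\Gamma\tilde\gamma(\phi)\operatorname{div}_\tau u .$$
Here $\mathcal S$ is the integral of the left side of (10) with $A=\nabla u$, and
$$R=D_t\xi+(\nabla u)^T\xi-(\xi\cdot(\nabla u)\xi)\,\xi .$$
The boundary term is $O(E)$ by Lemma 4(a).

Apply Proposition 6 with $\ell=\sqrt\varepsilon$, after dividing $\nabla u$ by a constant. In the smooth case $o^2\lesssim\varepsilon$. In the singular case $o\lesssim\min\{1,\ell/d_\Gamma\}$, and Lemma 4(b) on dyadic strips gives $\int o^2e\lesssim E+\ell$. In both cases,
$$|\mathcal S|\le C(E+\delta')+C\varepsilon^{3/2}\|\nabla\mu\|_2\le C(E+\delta')+\frac m4\|\nabla\mu\|_2^2+C\frac{\varepsilon^3}m .$$

On $\Sigma$, the vector $\nabla D_tS=D_t\nabla S+(\nabla u)^T\nabla S$ is parallel to $n$. Therefore $R=0$ on $\Sigma$. Since $|R|\lesssim1$ and $|\nabla R|\lesssim1/r$, we have $|R|\lesssim\min\{1,|S|/r\}$. Also, by (17),
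$$R\cdot\xi=\tfrac12D_t|\xi|^2+(1-|\xi|^2)\,\xi\cdot(\nabla u)\xi=O(S^2).$$
Thus
$$|R\cdot\nabla\psi|=\varepsilon^{-1}|q^2R\cdot\xi+qR\cdot b|\lesssim e_\xi+|R|^2e ,$$
and its integral is $O(E+X)$. ∎

**Proof of Theorem 1(a).** We first show that, in both cases,
$$\int|\chi-\hat\phi|\,|g|\lesssim\sqrt P\,\|g\|_{H^1}.\tag{21}$$
Cover a fixed-width neighborhood of $\Sigma$ by boundedly many coordinate boxes of fixed size, in each of which some $|\partial_kS|$ is bounded below. On each segment in direction $e_k$, the set $\{|S|<s\}$ has length $O(s)$. Optimizing in $s$ gives
$$\Big(\int|\chi-\hat\phi|\,dx_k\Big)^2\lesssim\int|\chi-\hat\phi|\,|S|\,dx_k .$$
On the same segment, $\sup|g|^2\lesssim\int(|g|^2+|\partial_kg|^2)\,dx_k$. Cauchy–Schwarz in the other variables proves (21) on the boxes. Outside them, $|S|\gtrsim1$ and (21) is immediate.

In the smooth case, $X\lesssim E$ by (17), and $Y(w)\lesssim\sqrt P\|w\|_{H^1}$ by (21). Hence $I\le C(P+\delta)$. By (19), $\mathcal E(0)\le C\delta$. Gronwall's inequality gives $P+|\mathcal E|\lesssim\delta$. Now (21) with $g=1$, (7) and (19) yield $\operatorname{Err}\lesssim\sqrt\delta$. ∎

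## 6. Singular contact points

Displacing a contact point by $a$ costs relative energy of order $a^2$, but makes $X$ of order $|a|$. So $X\lesssim P$ fails in the singular case. We repair this by shifting the reference solution so that its contact points follow the diffuse ones.

### The shifted solutions

By (R1)–(R3), the contact points form finitely many separated Lipschitz curves $c_i(t)$. We write local formulas for a point on the lower wall with $\partial_1S>0$. The other cases follow by reflection.

Choose smooth fields $\Xi_i(t,\cdot)\in V$ with disjoint supports, each equal to $e_1$ in a fixed-size neighborhood of $c_i(t)$. They are obtained by cutting off the stream function $y$. For small $a=(a_i)$, let $\Psi^a(t,\cdot)$ be the time-one map of $\sum_ia_i\Xi_i(t,\cdot)$, with $t$ frozen. Define
$$S^a\circ\Psi^a=S,\qquad u^a\circ\Psi^a=\partial_t\Psi^a+(\nabla\Psi^a)u .$$
The map $\Psi^a$ preserves volume and is a translation near each contact point. Hence $(u^a,S^a)$ satisfies (R1)–(R3), uniformly in $a$.

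It satisfies (R4) up to an error $O(|a|\,\|w\|_{H^1})$. To see this, write $w\circ\Psi^a=(\nabla\Psi^a)\tilde w$ with $\tilde w\in V$, change variables, and subtract (R4) for $\tilde w$. The pulled-back acceleration, force, velocity, velocity gradient, normal and length element change by $O(|a|)$. The curvature changes by $O(|a|r^{-1/8})$, and $r^{-1/8}\in L^2(\Sigma)$.

For a constant $C_1$ to be chosen, set
$$\rho(t)=\delta^{\exp(-C_1t)/40},\qquad\text{so that}\qquad\dot\rho=C_1\rho\log(1/\rho).$$
Constants below are independent of $C_1$, provided $\delta$ is small in terms of $C_1$. Let
$$g_i(t,x)=\rho^{-1}\eta_1(y/\rho)\,\eta_2(x_1-c_i(t)).$$
Here $0\le\eta_1\in C_c^\infty(0,1)$ has integral $1$, and $\eta_2\ge0$ is a cutoff of small fixed support that equals $1$ near $0$. Define
$$a_i(t)=\frac12\int(\chi-\phi)\,g_i .$$
By (4), $a\in H^1(0,T)$. While $a$ is small, $\int(\chi-\chi^a)g_i=2a_i$, and therefore
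$$\int(\phi-\chi^{a(t)})\,g_i=0.\tag{22}$$
For the rest of this section, all quantities of Section 5 refer to $(u^{a(t)},S^{a(t)})$, and $D_t$ is taken at fixed $a$.

### A Hardy inequality

**Lemma 8.** If $P\lesssim\rho$ and (22) holds, then
$$\int_{\operatorname{supp}g_i}|\hat\phi-\chi|\lesssim\rho^2,\qquad X\lesssim\rho,\qquad Y(g)\lesssim\sqrt\rho\,\|g\|_{H^1}.$$

*Proof.* Away from the contact points, use (17) and (21). Near a contact point, $\Sigma$ is a graph over the $y$-axis. Let $h$ be the signed horizontal distance from it. We use the coordinates $(h,y)$ on a small fixed box $|h|<r_0$, $0<y<r_0$, and choose $\eta_2$ so that this box contains $\operatorname{supp}g_i$. In the box,
$$|S|\simeq|h|,\qquad r\simeq|h|+y,\qquad\xi_1\gtrsim1 .$$
The derivative $\partial_y$ at fixed $h$ is $\mathbf t\cdot\nabla$, where $\mathbf t(y)$ is tangent to $\Sigma$. Integrating $|\nabla\xi|\lesssim r^{-1/8}$ horizontally gives
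$$|\xi\cdot\mathbf t|\lesssim|h|\,r^{-1/8}.\tag{23}$$

Put $s=\frac32\psi(\hat\phi)\in[-1,1]$ and $J(y)=\int|s(h,y)-\operatorname{sgn}h|\,dh$. The bounded functions $s-\hat\phi$ and $1-|s|$ are $O(|q|)$. They are therefore $O(\varepsilon^{1/4})$ in $L^4$. As $\varepsilon^{1/4}\le\rho^{10}$, we may replace $\hat\phi$ by $s$ in the claims.

*Step 1: $J(y)\lesssim\rho$ for $0\le y\le\rho$.* Since $\varepsilon\partial_1\psi=\xi_1q^2+qb_1$, we have $(\partial_hs)_-\lesssim e_\xi$. For a large fixed $C_2$, there is thus a height $y_0<C_2\rho$ at which
$$\int(\partial_hs)_-\,dh<1,\qquad\int(1-|s|)\,dh\lesssim\rho .$$
On this line, $s$ cannot decrease from $1/2$ to $-1/2$. So there is $h_*$ with $s<1/2$ to its left and $s>-1/2$ to its right. Consequently
$$\int|s(h,y_0)-\operatorname{sgn}(h-h_*)|\,dh\le3\int(1-|s|)\,dh\lesssim\rho .$$
By Lemma 4(b), $\int_{\{y<C_2\rho\}}|\nabla s|\lesssim\rho$. Hence the left side is $O(\rho)$ at every height $y\in[0,\rho]$ as well. Inserting this in (22) gives $|h_*|\lesssim\rho$. This proves Step 1 and the first claim.

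*Step 2: the bound on $X$.* Let $Q=\sqrt{h^2+y^2}-y$ and $p=-\partial_yQ$. Then
$$p\simeq h^2/r^2,\qquad(\partial_hQ)^2\le2p .$$
Let $\eta$ be a cutoff in the box that equals $1$ near the origin. Integration by parts gives
$$\iint\big[\partial_h(\eta Q)\,\partial_ys-\partial_y(\eta Q)\,\partial_hs\big]=-\int_{\{y=0\}}s\,\partial_h(\eta|h|)\,dh .$$
The right side vanishes if $s$ is replaced by $\operatorname{sgn}h$. It is therefore $O(J(0))=O(\rho)$. The terms containing $\nabla\eta$ are $O(\int h^2e)=O(\rho)$.

On $\{|\phi|<1\}$, the remaining integrand is
$$\frac{3\eta}{2\varepsilon}\Big[p\,\xi_1q^2+p\,qb_1+\partial_hQ\,\big(q^2\xi\cdot\mathbf t+q\,b\cdot\mathbf t\big)\Big].$$
By (23), $|\partial_hQ\;\xi\cdot\mathbf t|\lesssim p\,r^{7/8}$. For small $r_0$, the integrand is thus at least $c\eta pq^2/\varepsilon-Ce_\xi$. Since $e\lesssim e_\xi+q^2/\varepsilon$, and $E$ controls the energy in $\{|\phi|>1\}$, we obtain $X\lesssim\rho$.

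*Step 3: the bound on $Y$.* We have $|\partial_ys|\lesssim\varepsilon^{-1}|q|(|b|+|q||\xi\cdot\mathbf t|)$. For $y\ge\rho$, Cauchy–Schwarz, (23) and Lemma 4(b) give
$$J(y)\lesssim J(0)+(E+X)^{1/2}y^{1/2}\lesssim\sqrt{\rho y}.$$
The part of $Y(g)$ with $y\ge\rho$ is therefore at most
$$C\sqrt\rho\int_0^{r_0}y^{-5/8}\sup_h|g|\,dy\lesssim\sqrt\rho\,\|g\|_{H^1}.$$
Here we used $y^{-5/8}\in L^{4/3}$ and $\|\sup_h|g|\|_{L^4_y}\lesssim\|g\|_{H^1}$. The latter follows from $\sup_h|g|^2\lesssim\|g\|_{L^2_h}\|g\|_{H^1_h}$ and the trace inequality.

On $\{y<\rho\}$, Step 1 gives $\|s-\chi\|_4\lesssim\sqrt\rho$. Hölder's inequality finishes the proof. ∎

### Proof of Theorem 1(b)

We first estimate the terms caused by the shift, assuming $P+|a|^2\lesssim\rho$.

*The speed of the shift.* Differentiating (22) gives
$$-2\dot a_i=\int(\phi-\chi)(D_tg_i+w\cdot\nabla g_i)-2\int_\Sigma g_i\,w\cdot n-m\int\nabla\mu\cdot\nabla g_i .$$
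On $\operatorname{supp}g_i$, Lemma 8 and (7) give $\|\phi-\chi\|_1\lesssim\rho^2$ and $\|\phi-\chi\|_2\lesssim\rho$. Since $|u_2|\lesssim y$, and by Hardy's inequality for $w_2$,
$$|D_tg_i|\lesssim\rho^{-1}(1+\dot\rho/\rho),\qquad\|w\cdot\nabla g_i\|_2\lesssim\rho^{-1}\|w\|_{H^1}.$$
For the integral over $\Sigma$, use the planar trace inequality $\|w\|_{L^p(\Sigma)}\lesssim\sqrt p\,\|w\|_{H^1}$ with $p=\log(1/\rho)$. Finally, $\sqrt m\,\|\nabla g_i\|_2\lesssim\sqrt m\,\rho^{-3/2}\le1$. As $\dot\rho\le\sqrt\rho$ for small $\delta$, we obtain
$$|\dot a|\lesssim\sqrt\rho+\sqrt{\log(1/\rho)}\,\|w\|_{H^1}+\sqrt m\,\|\nabla\mu\|_2 .\tag{24}$$

*The effect on the relative energy.* We have
$$\partial_a\mathcal E=-\int w\cdot\partial_au^a+\int\phi\,\partial_aK_*^a+\int(\chi^a-\phi)\,\partial_aS^a .$$
Here $\partial_au^a$ and $\partial_aS^a$ are bounded, $|\partial_aK^a|\lesssim r^{-9/8}$, and $\|\partial_a(K^a-K_*^a)\|_{3/2}\lesssim\delta'$. The function
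$$a'\mapsto\int\chi^aK^{a'}=\frac\sigma2\cos\theta\int_\Gamma\chi^a-\sigma\int_{\Sigma^a}\xi^{a'}\cdot n^a$$
is minimal at $a'=a$. Hence $\int\chi^a\partial_aK^a=0$, and
$$|\partial_a\mathcal E|\lesssim\|w\|_2+Y(1)+\delta'\lesssim\sqrt\rho .\tag{25}$$

*Conclusion.* Repeat the computation of Lemma 7 for the shifted solution. There are two additional terms: $\dot a\cdot\partial_a\mathcal E$, and the error $O(|a|\|w\|_{H^1})$ in (R4). Thus $\mathcal E+|a|^2\le U$ almost everywhere, where $U$ is the continuous function
$$U(t)=\mathcal E(0)+|a(0)|^2+\int_0^t\Big(I+C|a|\,\|w\|_{H^1}+\dot a\cdot(\partial_a\mathcal E+2a)\Big).$$
Initially $|a(0)|\lesssim\delta/\rho(0)$. A shift changes $u$ in $L^2$, $\chi$ in $L^1$, and $F_0$ by $O(|a|)$. Since $\|K_*\|_\infty\lesssim\delta^{-1/32}$, (19) gives $U(0)\le C\delta'<\rho(0)$.

As long as $U\le\rho$, Lemma 7 gives $P+|a|^2\lesssim\rho$. In particular, the continuous function $a$ stays small. Then (20), Lemma 8, (24), (25) and Young's inequality give
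$$\dot U\le C_3\,\rho\log(1/\rho),$$
with $C_3$ independent of $C_1$. Choose $C_1>C_3$. By continuity, $U<\rho$ on all of $[0,T]$.

By Lemma 8 and (19), the error relative to the shifted solution is $O(\sqrt\rho)$. Undoing the shift adds $O(|a|)=O(\sqrt\rho)$. This proves (b) with $c_0=e^{-C_1T}/80$. ∎

## 7. Proof of Theorem 2

Sufficiency follows from Theorem 1. Conversely, assume that $\operatorname{ess\,sup}\operatorname{Err}\to0$.

The first variation formula and Young's law give
$$\frac{dF_0}{dt}=\sigma\int_\Sigma(\operatorname{div}n)\,n\cdot u=-\int\chi\,u\cdot\nabla K.\tag{26}$$
Together with (R4), this shows that $(u,\chi)$ satisfies the energy equality. Compare it with (5), using weak lower semicontinuity of the viscous dissipation. We obtain
$$\int_0^{T'}m\|\nabla\mu\|_2^2\,dt\to0\qquad\text{for every }T'<T.\tag{27}$$

*Suppose $m\gtrsim1$ along a subsequence.* Let $w\in C_c^\infty(\Omega)$ be divergence-free. By (27), $\mathcal C_\varepsilon(w)=-\int\phi\,w\cdot\nabla\mu\to0$ in $L^2(0,T')$. Passing to the limit in (3) and comparing with (R4) gives $\int\chi\,w\cdot\nabla K=0$ for a.e. $t$.

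Such fields $w$ are dense in $V$ for the $L^3$ norm, and $\nabla K\in L^{3/2}$. So we may take $w=u(t)$. By (26), $F_0$ is constant, a contradiction.

*Suppose $m\lesssim\varepsilon^3$ along a subsequence.* Put $\vartheta_1(s)=\vartheta(2s)$ and $j=q\vartheta_1'$, and consider
$$\mathcal A_\varepsilon(t)=\frac1\varepsilon\int j(\phi).$$
For a.e. $t$ we have $H\to F_0+\int\chi K=0$, and hence $E\to0$. Multiply (9) by $\vartheta_1'(\phi)/\varepsilon$, and use $|\vartheta_1'|\lesssim|q|$. This gives
$$\mathcal A_\varepsilon(t)=\int\xi\cdot\nabla\vartheta_1(\phi)+O(E+\sqrt E)\to|\Sigma(t)| .$$
Indeed, $\vartheta_1(\phi)\to1_{\{\chi=1\}}$ in $L^1$ with bounded variation, and Lemma 4(b) excludes concentration of its gradient at the walls.

On the other hand, incompressible transport preserves $\int j(\phi)$. By (4) and the chain rule,
$$\int_0^{T'}|\dot{\mathcal A}_\varepsilon|\,dt=\frac m\varepsilon\int_0^{T'}\Big|\int j''(\phi)\nabla\phi\cdot\nabla\mu\Big|\,dt\lesssim\Big(\frac m{\varepsilon^3}\Big)^{1/2}\Big(\int_0^{T'}m\|\nabla\mu\|_2^2\,dt\Big)^{1/2}\to0 .$$
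So the continuous function $|\Sigma(t)|$ is constant, again a contradiction. ∎

## 8. Proof of Theorem 3

The velocities are bounded in $L^\infty L^2\cap L^2H^1$. By (3), their time derivatives are bounded in $L^2((V\cap H^3)')$.

The phases lie within $O(\sqrt\varepsilon)$, in $L^\infty L^2$, of the functions $\frac32\psi(\hat\phi)$. These are bounded in $L^\infty(BV\cap L^\infty)$. By (4), $\partial_t\phi$ is bounded in $L^2((H^1)')$.

The Aubin–Lions argument gives the stated strong convergence. Also $|\chi|=1$ and $\psi(\phi)\to\frac23\chi$ in $L^1$. Since $m\nabla\mu\to0$ in $L^2L^2$, (4) becomes the transport equation. Pass to a further subsequence, and define $\Lambda$ as the weak-* limit of $F_\varepsilon-F_0$.

Fix a smooth field $\xi(t,x)$ that is admissible at each time. Then
$$H\overset*\rightharpoonup H_\xi:=\Lambda+\sigma\int_\Sigma(1-\xi\cdot n),$$
and $H_\xi\ge0$ by Lemma 4(a).

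Inside $\Omega$, the measures $\nabla\psi\,dx\,dt$ converge weakly to $\sigma n\,\mathcal H^{d-1}|_\Sigma\,dt$. Their mass near $\Gamma$ is controlled by Lemma 4(a) and (b). Letting the strip width tend to zero, we get, for every smooth vector field $Z$,
$$\limsup\Big|\int_0^T\Big(\int Z\cdot\nabla\psi-\sigma\int_\Sigma Z\cdot n\Big)dt\Big|\le C_\kappa\int_0^T\|Z\|_\infty H_\xi\,dt.\tag{28}$$

For the bulk part of $\mathcal C_\varepsilon(w)$, apply Proposition 6 with $\ell=\sqrt\varepsilon$ to $\nabla w$ divided by its supremum norm. The oscillation terms tend to zero. By (5), so does the last term:
$$\varepsilon^{3/2}\int_0^T\|\nabla\mu\|_2\,dt\lesssim(\varepsilon^3/m)^{1/2}\to0 .$$
Then apply (28) to the bracket in (10).

For the wall part, write $\gamma=\tilde\gamma-\cos\theta\,\psi$. Lemma 4(a) controls the term with $\tilde\gamma$. For the term with $\psi$, use the divergence theorem and (28) with $Z=(\operatorname{div}_\tau w)N$. Altogether, the left side of (6) is at most
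$$C_\kappa\int_0^T\|\nabla w\|_\infty\Big(|\Lambda|+\int_\Sigma|\xi-n|\Big)dt .$$

The measure $\mathcal H^{d-1}|_\Sigma\,dt$ is finite and gives no mass to the walls. We can therefore approximate $n$, in $L^1$ of this measure, by smooth admissible fields equal to $\xi_0$ near $\Gamma$. Since $H_\xi\ge0$, this gives $\Lambda\ge0$. Since $C_\kappa$ does not depend on $\xi$, it also gives (6). ∎

## References

1. Y. Guo, C. Wang, X. Xu, Z. Zhang, *Convergence analysis of a numerical scheme for the Cahn–Hilliard–Navier–Stokes system with dynamical boundary condition and its application to moving contact line problem*, arXiv:2609.28954.
2. T. Qian, X.-P. Wang, P. Sheng, *Molecular scale contact line hydrodynamics of immiscible flows*, Phys. Rev. E 68 (2003).
3. X. Xu, Y. Di, H. Yu, *Sharp-interface limits of a phase-field model with a generalized Navier slip boundary condition for moving contact lines*, arXiv:1710.09141.
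4. H. Abels, D. Lengeler, *On sharp interface limits for diffuse interface models for two-phase flows*, arXiv:1212.5582.
5. H. Abels, J. Fischer, M. Moser, *Approximation of classical two-phase flows of viscous incompressible fluids by a Navier–Stokes/Allen–Cahn system*, arXiv:2311.02997.
6. H. Abels, H. Garcke, G. Grün, *Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities*, arXiv:1104.1336.
7. H. Abels, A. Marquardt, *Sharp interface limit of a Stokes/Cahn–Hilliard system, Part I*, Interfaces Free Bound. 23 (2021).
8. D. Jacqmin, *Calculation of two-phase Navier–Stokes flows using phase-field modeling*, J. Comput. Phys. 155 (1999).
9. F. Magaletti, F. Picano, M. Chinappi, L. Marino, C. M. Casciola, *The sharp-interface limit of the Cahn–Hilliard/Navier–Stokes model for binary fluids*, J. Fluid Mech. 714 (2013).
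10. T. H. B. Demont, S. K. F. Stoter, E. H. van Brummelen, *Numerical investigation of the sharp-interface limit of the Navier–Stokes–Cahn–Hilliard equations*, arXiv:2301.01665.
11. J. Fischer, S. Hensel, *Weak–strong uniqueness for the Navier–Stokes equation for two fluids with surface tension*, arXiv:1901.05433.
12. J. Fischer, T. Laux, T. M. Simon, *Convergence rates of the Allen–Cahn equation to mean curvature flow: a short proof based on relative entropies*, SIAM J. Math. Anal. 52 (2020).
13. S. Hensel, M. Moser, *Convergence rates for the Allen–Cahn equation with boundary contact energy: the non-perturbative regime*, Calc. Var. PDE 61 (2022).
14. S. Hensel, Y. Liu, *The sharp interface limit of a Navier–Stokes/Allen–Cahn system with constant mobility*, arXiv:2201.09423.
15. S. Hensel, A. Marveggio, *Weak–strong uniqueness for the Navier–Stokes equation for two fluids with ninety degree contact angle and same viscosities*, arXiv:2112.11154.
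16. M. Fricke, M. Köhne, D. Bothe, *A kinematic evolution equation for the dynamic contact angle and some consequences*, Physica D 394 (2019).
17. M. V. Gnann, H. Knüpfer, K. M. Lam, N. Masmoudi, J. Sauer, *Stokes flow in a wedge with a moving contact point: well-posedness with a fixed contact angle and Navier slip*, arXiv:2611.22008.
18. C. G. Gal, M. Grasselli, A. Miranville, *Cahn–Hilliard–Navier–Stokes systems with moving contact lines*, Calc. Var. PDE 55 (2016).
19. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
20. N. Leger, A. Vasseur, *Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations*, Arch. Ration. Mech. Anal. 201 (2011).
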